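\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\swapnumbers
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Empty}[Theorem]{}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\calT}{\mathscr{T}}
\newcommand{\calC}{\mathscr{C}}
\newcommand{\SCH}{SC\!H}
\newcommand{\veps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\step}[1]{\par\textbf{(#1)}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Existence and right inverses]{Existence and right inverses for
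localized locally convex topologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Pauw's abstract existence theorem gives sufficient conditions, one of
which is a compactness assumption, for an operator to map a Fr\'echet space
onto the dual of a localized locally convex topology. We replace these by a
necessary and sufficient condition that involves no compactness and
determines the best constants. For domains such as $C(\R^m;\R^m)$ we also
characterize when a global continuous homogeneous right inverse exists.
For the divergence of continuous vector fields we construct one explicitly.
It satisfies $|v(x)|\le(2e+\veps)\tn{F}_{|x|}$ at every point, where
$\tn{F}_r$ is the norm of the datum on the ball of radius $r$. Its
continuity is close to the best possible: on a non-empty open set of data,
no right inverse is uniformly continuous if $m\ge4$, and none is H\"older
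continuous if $m=3$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Consider a real vector space $X$, exhausted by subspaces $X_k$, that carries
a locally convex topology $\calT$ with seminorms $\|\cdot\|_i$ and one
further seminorm $[\,\cdot\,]$. The linear forms $F$ such that
\begin{equation}\label{eq.0}
(\forall k)(\forall\veps>0)(\exists i)(\exists\theta>0)(\forall u\in X_k):
\quad|\la u,F\ra|\le\theta\|u\|_i+\veps[u]
\end{equation}
make up the dual $\bG$ of the localization of $\calT$ by the sets
$C_k=X_k\cap\{u:[u]\le k\}$. The main result of De Pauw
\cite[Theorem 8.1]{DP} is that a continuous operator $\bD$ from a Fr\'echet
space $\bE$ to $\bG$ is onto, provided that the $C_k$ are $\calT$-compact
and that two a priori conditions hold. For each fixed $k$ it also yields a
continuous right inverse. This inverse depends on $k$, is defined only at
those $F$ that do not vanish on $X_k$, and is estimated in the $k$-th
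seminorm only.

The case study to keep in mind is $\bD=\dv$ on $\bE=C(\R^m;\R^m)$, with
$X=BV_c(\R^m)$, $\calT$ the $L^1$ topology, and $[u]$ the total variation.
The members of $\bG$ are then called strong charges. We write $\tn{F}_r$ for
the supremum of $|\la u,F\ra|$ over those $u$ supported in the ball
$B_r=\{|x|\le r\}$ with $[u]\le1$. Every solution of $\dv v=F$ satisfies
$\sup_{B_r}|v|\ge\tn{F}_r$, and the theorem of \cite{DP} nearly reverses this
inequality for one radius chosen in advance.

This paper has three aims:
\begin{itemize}
\item To turn the abstract existence theorem into a characterization, free of
compactness, and to decide when the right inverse can be global and
homogeneous.
\item To reverse the inequality above, up to a constant, for all radii at
once and by an explicit formula.
\item To find the limits on how continuous a right inverse can be.
\end{itemize}

Section \ref{sec.S} introduces a condition $(\mathrm S)$. It asks that the a
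priori conditions of \cite{DP} hold for convex sets and not only for points.
It follows from the hypotheses of \cite[Theorem 8.1]{DP}.

Section \ref{sec.A} contains the main abstract result, Theorem \ref{A.1}.
Condition $(\mathrm S)$ is necessary and sufficient for surjectivity, with no
loss in the constants. The theorem applies, for instance, to bounded
uniformly continuous fields on $\R^m$, where the $C_k$ are not precompact.
Its last conclusion characterizes the existence of a continuous homogeneous
right inverse on the whole of $\bG$, assuming that $\bE$ is complete modulo
the kernel of each of its seminorms. Such an inverse obeys linear estimates
in all seminorms simultaneously. It is obtained in \cite{DP} for Banach
spaces only, and we show that it need not exist under the general hypotheses
made there.

Section \ref{sec.E} returns to the case study. Theorem \ref{E.2} gives a
continuous homogeneous right inverse $\bI$ of the divergence, defined on all
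strong charges, such that
\[
|\bI(F)(x)|\le(2e+\veps)\,\tn{F}_{|x|}\qquad\text{for all $F$ and all $x$.}
\]
The constant cannot be lowered below $2$. The map is built from $p$-Laplace
problems, mollification, a geometrically convergent series and one integral.
This answers the question, raised in the introduction of \cite{DP}, whether
an explicit algorithm produces $v$ continuously from $F$.

Section \ref{sec.U} shows that continuity cannot be replaced with local
uniform continuity in any of these results. For $m\ge4$, every right inverse
of the divergence oscillates by a fixed amount at arbitrarily small
distances, within any ball of data. For $m=3$ its modulus of continuity is at
least of order $(\log(1/\delta))^{-1/2}$. The case $m=2$ is left open.
Appendix \ref{app} states the classical results that we use.

\medskip
The subject goes back to Bourgain and Brezis \cite{BB}. They solved
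$\dv v=f\in L^m$ with $v$ continuous and proved that $v$ cannot depend
linearly on $f$. De Pauw and Pfeffer \cite{DPP} identified all divergences of
continuous fields; see \cite{DPT,MP} for variants. Constructions of bounded
solutions for data in $L^m$ and related spaces are due to Tadmor \cite{Ta}
and to Cohen, DeVore and Tadmor \cite{CDT}. As they do, we iterate on
residuals. The proof of Theorem \ref{A.1} follows the classical pattern of
duality and successive approximation, see \cite[\S26]{MV}. Doubling with an
averaged offset, which produces the factor $e$ above, is a familiar device
from the analysis of online algorithms.

Bouafia \cite{Bo} proved that the divergence has no right inverse that is
uniformly continuous on the whole space of data. That statement leaves room
for uniform continuity on balls, which Theorem \ref{U.1} excludes when
$m\ge4$. Our use of concentration of measure against sections of a quotient
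map is in the spirit of Kalton \cite{Ka}. The other ingredient, Proposition
\ref{U.3}, is a finite-dimensional dual counterpart of the recent theorem
\cite{CH} that $W^{1,1}(\mathbb T^m)$ contains a complemented copy of
$\ell_2$ in high dimensions but not in dimensions two and three. No novelty
is claimed for that phenomenon. We prove in full the quantitative form that
we need.

Scalars are real. A map is \emph{homogeneous} if $\bI(tF)=t\bI(F)$ for all
real $t$ for which both sides are defined. As in \cite{DP}, the labels (H1),
(H2), \ldots\ mark hypotheses and (C1), (C2), \ldots\ mark conclusions.

\section{A solvability condition}\label{sec.S}

\begin{Empty}[Setting]\label{S.1}
Let $X[\calT]$ be a locally convex space whose topology is generated by a
filtering family of seminorms $\|\cdot\|_i$. Let $[\,\cdot\,]$ be a
$\calT$-lower-semicontinuous seminorm and $\la X_k\ra_{k\ge1}$ a
non-decreasing sequence of $\calT$-closed subspaces with union $X$. Put
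\[
C_k=X_k\cap\{u:[u]\le k\},\qquad Z_k=X_k\cap\{u:[u]\le1\},
\]
and assume that these sets are $\calT$-bounded. Let $\bG=X[\calT_\calC]^*$
be the strong dual of the localization of $\calT$ by $\calC=\{C_k\}$. By
\cite[Theorems 3.1, 3.6 and 5.3]{DP}, $\bG$ consists of the linear forms
satisfying \eqref{eq.0}, and it is a Fr\'echet space with seminorms
\[
\tn{F}_k=\sup\{|\la u,F\ra|:u\in Z_k\}.
\]
This is all we need to know about $\calT_\calC$.
\end{Empty}

\begin{Empty}[Condition $(\mathrm S)$]\label{S.2}
Let $\bE$ be a Fr\'echet space and $\bD:\bE\to\bG$ a continuous linear map.
Given a continuous seminorm $q$ on $\bE$, an index $l$ and $c>0$, we say that
$\mathrm S(q,l,c)$ holds if every convex set $A$ that is contained in some
$C_n$ and satisfies
\begin{equation}\label{eq.S1}
\inf_{u\in A}\la u,\bD v\ra\le q(v)\quad\text{for all }v\in\bE
\end{equation}
also satisfies
\begin{equation}\label{eq.S2}
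\inf\{\|u-cz\|_i:u\in A,\ z\in Z_l\}=0\quad\text{for all }i.
\end{equation}
\end{Empty}

\begin{Empty}[The compact case]\label{S.3}
Let the seminorms $q_k$ generate the topology of $\bE$. Besides conditions
that place us in the setting of \ref{S.1} and \ref{S.2},
\cite[Theorem 8.1]{DP} assumes the following for each $k$.
\begin{itemize}
\item[(a)] $C_k$ is $\calT$-compact.
\item[(b)] $[u]\le c_k\sup\{|\la u,\bD v\ra|:q_k(v)\le1\}$ for all $u\in X_k$.
\item[(c)] If $u\notin X_k$ then $\la u,\bD v\ra\ne0$ for some $v$ with
$q_k(v)=0$.
\end{itemize}
\emph{These assumptions imply $\mathrm S(q_k,k,c_k)$ for every $k$.}
\end{Empty}

\begin{proof}
Let $A\subset C_n$ be convex and satisfy \eqref{eq.S1} with $q=q_k$. Its
closure $\bar A$ is compact and convex, and each $\bD v$ is continuous on it
by \eqref{eq.0}. Given $v_1,\dots,v_N$, some $u\in\bar A$ satisfies
$\la u,\bD v_j\ra\le q_k(v_j)$ for all $j$. Otherwise separation in $\R^N$
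gives $\lambda_j\ge0$ such that
\[
\inf_{u\in A}\sum_j\lambda_j\la u,\bD v_j\ra>\sum_j\lambda_jq_k(v_j)
\ge q_k\Big(\sum_j\lambda_jv_j\Big),
\]
contrary to \eqref{eq.S1}. By compactness, a single $u\in\bar A$ satisfies
$\la u,\bD v\ra\le q_k(v)$ for all $v$. Then $u\in X_k$ by (c), and
$[u]\le c_k$ by (b). Thus $\bar A$ meets $c_kZ_k$.
\end{proof}

\section{Abstract existence theorem}\label{sec.A}

\begin{Theorem}\label{A.1}
Assume that:
\begin{itemize}
\item[(H1)] $X$ and $\bG$ are as in \ref{S.1};
\item[(H2)] $\bE$ is a Fr\'echet space whose topology is generated by a
non-decreasing sequence of seminorms $\la q_k\ra_{k\ge1}$;
\item[(H3)] $\bD:\bE\to\bG$ is linear and continuous.
\end{itemize}
The following hold.
\begin{itemize}
\item[(C1)] $\bD$ is surjective if and only if for every $k$ there are $l$
and $c$ such that $\mathrm S(q_k,l,c)$ holds.
\item[(C2)] If $\bD$ is surjective then $\mathrm S(q,l,c)$ is equivalent to
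\begin{equation}\label{eq.A1}
\inf\{q(v):\bD v=F\}\le c\,\tn{F}_l\quad\text{for all }F\in\bG.
\end{equation}
\item[(C3)] If $\bD$ is surjective, $\mathrm S(q,l,c)$ holds and $\veps>0$,
then $\bD$ has a continuous homogeneous right inverse $\bI$ on
$\{F:\tn{F}_l>0\}$ such that $q(\bI(F))\le(1+\veps)c\,\tn{F}_l$.
\item[(C4)] If $\bD$ is surjective and each $\bE/\ker q_k$ is complete for
the norm $q_k$, then the following are equivalent.
\begin{itemize}
\item[(a)] $\bD$ has a continuous homogeneous right inverse $\bI:\bG\to\bE$.
\item[(b)] For every $k$ there is $l$ such that each $F\in\bG$ vanishing on
$X_l$ equals $\bD v$ for some $v$ with $q_k(v)=0$.
\end{itemize}
For a map as in \textup{(a)} there are $b_k$ and $l(k)$ such that
$q_k(\bI(F))\le b_k\tn{F}_{l(k)}$ for all $k$ and all $F$.
\end{itemize}
\end{Theorem}

\begin{Remark}\label{A.2}
In view of \ref{S.3}, conclusions (C1)--(C3) contain
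\cite[Theorem 8.1]{DP}. The two examples below concern what has been added.

(A) \emph{A case without compactness.} Let $X_k=X=W^{1,1}(\R^m)$, let $\calT$
be the $L^1$ topology, and let $[u]=\int|(u,\nabla u)|$. Translates of a bump
show that $C_k$ is not precompact. Let $\bE$ be the space of bounded uniformly
continuous maps $w=(f,v):\R^m\to\R\times\R^m$, with the supremum norm $q$,
and put $\la u,\bD w\ra=\int(u,-\nabla u)\cdot w$. Let $\phi_t$ be an even
probability mollifier supported in $B_t$. Approximating $w$ by $\phi_t*w$
shows that $\bD w\in\bG$, and (H3) follows.

We check $\mathrm S(q,1,1)$. Let $A$ be as in \eqref{eq.S1}. For
$w\in L^\infty$ we have $\phi_t*w\in\bE$, whence
$\inf_{u\in A}\int(\phi_t*u,-\nabla\phi_t*u)\cdot w\le\|w\|_\infty$. By
\ref{X.1} in $L^1$, some $u\in A$ has $[\phi_t*u]\le1+t$. Then
$z=(1+t)^{-1}\phi_t*u\in Z_1$ and $\|u-z\|_{L^1}\le2t[u]$. Letting $t\to0$
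gives \eqref{eq.S2}. Therefore the forms satisfying \eqref{eq.0} are exactly
the $f+\dv v$ with $f$ and $v$ bounded and uniformly continuous.

(B) \emph{The hypotheses of \cite{DP} do not imply} (C4)(a). We use a standard
resolution from the theory of projective limits \cite{We}. Let $\rho$ be the
diagonal operator on $\ell_2$ with entries $1,1/2,1/3,\dots$, and let
$\bE=\ell_2^{\mathbb N}$ with $q_k(v)=\max_{j\le k}|v_j|$. Let $X$ be the
space of finitely supported sequences in $\ell_2$, with the topology
$\sigma(X,\bE)$ and $[u]^2=\sum|u_j|^2$, and let
$X_k=\{u:u_j=0\text{ for }j>k\}$. Then $\bG=\ell_2^{\mathbb N}$ and
\ref{S.3}(a) holds. Put $(\bD v)_j=v_j-\rho v_{j+1}$, so that
$\la u,\bD v\ra=\sum_j(u_j-\rho u_{j-1})\cdot v_j$ with $u_0=0$. This system
is triangular, which gives \ref{S.3}(b) with $c_k=k$, and $\rho$ is
injective, which gives \ref{S.3}(c). However, if $v_1=0$ and $F=\bD v$
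vanishes on $X_l$, then $v_2=\dots=v_{l+1}=0$, so that $F_{l+1}$ lies in the
range of $\rho$. As $\rho$ is not onto, (C4)(b) fails.
\end{Remark}

\begin{proof}[Preliminaries to the proof]
We show that $\mathrm S(q,l,c)$ implies the following.
\begin{itemize}
\item[$(*)$] If $\tn{F}_l\le t$ with $t>0$, then for all $n$ and $\eta>0$
there is $v\in\bE$ with $q(v)\le ct$ and $\tn{F-\bD v}_n<\eta$.
\end{itemize}
We may take $t=1$. Suppose that there is no such $v$.

\step{i} By \ref{X.1} there is a linear form $\alpha$ on $\bG$ such that
$|\alpha|\le\tn{\cdot}_n$ and $\alpha(F-\bD v)\ge\eta$ whenever $q(v)\le c$.
Put $\beta=(\alpha(F)-\eta)/c$. Then $\beta\ge0$ and
$\alpha(\bD v)\le\beta q(v)$ for all $v$. Let $\beta'=\beta+\eta/(4c)$ and
\[
A=\{u/\beta':u\in Z_n\text{ and }\la u,F\ra>\alpha(F)-\eta/2\}.
\]
This set is convex and is contained in a member of $\calC$.

\step{ii} For $H\in\bG$, the point $(\alpha(F),\alpha(H))$ lies in the
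closure of the convex set $\{(\la u,F\ra,\la u,H\ra):u\in Z_n\}$. Otherwise
separation in $\R^2$ would give a linear combination $H'$ of $F$ and $H$ with
$\alpha(H')>\tn{H'}_n$. Taking $H=\bD v$, we obtain
$\inf_{a\in A}\la a,\bD v\ra\le\alpha(\bD v)/\beta'\le q(v)$. Thus $A$
satisfies \eqref{eq.S1}.

\step{iii} For $a\in A$ and $z\in Z_l$ we have
\[
\la a-cz,F\ra>\frac{c\beta+\eta/2}{\beta'}-c=\frac{\eta}{4\beta'}.
\]
All the vectors $a-cz$ lie in one member of $\calC$. By \eqref{eq.0} there
are therefore $i$ and $\theta$, independent of $a$ and $z$, such that
$\la a-cz,F\ra\le\theta\|a-cz\|_i+\eta/(8\beta')$. Hence
$\|a-cz\|_i\ge\eta/(8\beta'\theta)$, contrary to \eqref{eq.S2}.
\end{proof}

\begin{proof}[Proof of \textup{(C2)}]
Assume $\mathrm S(q,l,c)$ and let $\delta>0$. By the open mapping theorem,
$\bD\{q<\delta\}$ contains a set $\{H:\tn{H}_n<\eta\}$. By $(*)$, each $F$
then has a preimage $v$ with $q(v)\le c(\tn{F}_l+\delta)+\delta$. This gives
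\eqref{eq.A1}.

Conversely, assume \eqref{eq.A1}, and let $A$ be a non-empty convex set for
which the infimum in \eqref{eq.S2} equals $d>0$ for some $i$. By \ref{X.1}
there is a linear form $F$ with $|F|\le\|\cdot\|_i$ and $F\ge d$ on $A-cZ_l$.
Then $F\in\bG$ and $\inf_AF\ge c\tn{F}_l+d$. Choose $v$ with $\bD v=F$ and
$q(v)<c\tn{F}_l+d$. This $v$ violates \eqref{eq.S1}.
\end{proof}

\begin{proof}[Proof of \textup{(C1)}]
If $\bD$ is surjective then it is open. For $q=q_k$, the estimate
\eqref{eq.A1} thus holds with some $l$ and $c$, and (C2) applies.

Conversely, assume $\mathrm S(q_k,l_k,c_k)$ for all $k$ and let $F\in\bG$.
Put $n_k=\max\{k,l_k\}$ and $t_k=2^{-k}/\max\{1,c_k\}$. By $(*)$ there is
$v_0$ such that $R_1=F-\bD v_0$ satisfies $\tn{R_1}_{n_1}<t_1$. If
$\tn{R_k}_{n_k}<t_k$, then $(*)$ gives $v_k$ with $q_k(v_k)\le2^{-k}$ such
that $R_{k+1}=R_k-\bD v_k$ satisfies $\tn{R_{k+1}}_{n_{k+1}}<t_{k+1}$. The
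series $v=\sum_kv_k$ converges in $\bE$ and $R_k\to0$ in $\bG$. Thus
$\bD v=F$.
\end{proof}

\begin{proof}[Proof of \textup{(C3)}]
We argue as in \cite[Corollary 8.3]{DP}. For $F$ in
$\Sigma=\{F:\tn{F}_l=1\}$, the set
$\Gamma(F)=\{v:\bD v=F,\ q(v)<(1+\veps)c\}$ is convex, and it is non-empty by
(C2). If $O\subset\bE$ is open then
$\{F:\Gamma(F)\cap O\ne\emptyset\}=\Sigma\cap\bD(O\cap\{q<(1+\veps)c\})$ is
open in $\Sigma$. By \ref{X.2}, the closures of the $\Gamma(F)$ admit a
continuous selection $\gamma$. Put $\bI(F)=\frac12(\gamma(F)-\gamma(-F))$ on
$\Sigma$ and extend $\bI$ by homogeneity.
\end{proof}

\begin{proof}[Proof of \textup{(C4)}]
Assume (a). By continuity at $0$, for each $k$ there are $l$ and $\delta>0$
such that $q_k(\bI(F))\le1$ whenever $\tn{F}_l\le\delta$. By homogeneity,
$q_k(\bI(F))\le\delta^{-1}\tn{F}_l$ for all $F$. This proves the last
assertion and (b). We now assume (b).

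\step{i} Put $N^k=\ker q_k$. Choose an increasing sequence $\la l_k\ra_k$ such
that $G^k=\{F:\tn{F}_{l_k}=0\}$ is contained in $\bD(N^k)$. Also put
$N^0=\bE$ and $G^0=\bG$.

\step{ii} \emph{For $n\ge1$, the quotient map $\bE\to\bE/N^n$ has a continuous
homogeneous right inverse $\sigma_n$.} By \ref{X.3}, each map
$\bE/N^{j+1}\to\bE/N^j$ has such an inverse $s_j$. Given $y\in\bE/N^n$,
representatives of $y,s_n(y),s_{n+1}(s_n(y)),\dots$ form a Cauchy sequence in
$\bE$. Let $\sigma_n(y)$ be its limit. For $j\ge n$, the class of
$\sigma_n(y)$ in $\bE/N^j$ is the corresponding term of the sequence, and this
term is continuous and homogeneous in $y$.

\step{iii} \emph{For $k\ge0$ there is a continuous homogeneous map
$T_k:G^k\to N^k$ such that $F-\bD T_k(F)\in G^{k+1}$.} Let
$H=N^k\cap\bD^{-1}(G^k)$, so that $\bD(H)=G^k$. Choose $n>k$ such that
$\tn{\bD(\cdot)}_{l_{k+1}}$ is bounded by a multiple of $q_n$. Then
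$N^n\subset H$, $\bD(N^n)\subset G^{k+1}$, and $H$ is $q_n$-closed. Hence
$H/N^n$ is a Banach space under $q_n$. By the open mapping theorem its norm
topology is the quotient topology. Consequently $\bD$ induces a continuous
linear surjection $H/N^n\to G^k/G^{k+1}$, and the Fr\'echet space
$G^k/G^{k+1}$ is isomorphic to a Banach space. Let $s$ be a right inverse of
this surjection given by \ref{X.3}, and put
$T_k(F)=\sigma_n(s(F+G^{k+1}))\in H$.

\step{iv} Define $R_0(F)=F$ and $R_{k+1}(F)=R_k(F)-\bD T_k(R_k(F))\in G^{k+1}$,
and put $\bI(F)=\sum_{k\ge0}T_k(R_k(F))$. The seminorm $q_j$ vanishes on all
terms with $k\ge j$. The series therefore converges, and $\bI$ is continuous
and homogeneous. As $R_k(F)\to0$, we have $\bD\bI(F)=F$.
\end{proof}

\section{One example: An explicit right inverse of the divergence}
\label{sec.E}

\begin{Empty}[Strong charges]\label{E.1}
Let $m\ge2$ and $B=B_1$. Let $X=BV_c(\R^m)$, with the $L^1$ topology and
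$[u]=\|Du\|(\R^m)$. For real $r>0$, let $X_r$ consist of the functions
supported in $B_r$. The corresponding space $\bG$ is denoted $\SCH(\R^m)$. We
define $\tn{F}_r$ as in the introduction and put $\tn{F}_0=0$. For continuous
$v$ we set $\la u,\dv v\ra=-\int v\cdot dDu$, so that
$\tn{\dv v}_r\le\sup_{B_r}|v|$.

The assumptions of \ref{S.3} are verified in \cite[Theorem 10.3]{DP} for
$\dv:C(\R^m;\R^m)\to\SCH(\R^m)$, with $c_k=1$. Hence $\dv$ is onto and
$\tn{F}_1=\inf\{\sup_B|v|:\dv v=F\}$. Let $\bG_B$ be the space of restrictions
of strong charges to $X_1$, normed by $\tn{\cdot}_1$. By Tietze's theorem,
$\dv:C(B;\R^m)\to\bG_B$ is an isometric quotient map. We also recall that a
strong charge is determined by its values on test functions
\cite[10.5]{DP}.
\end{Empty}

\begin{Theorem}\label{E.2}
Assume that $m\ge2$ and $\veps>0$. For a suitable choice of the parameter
$\delta$ in \ref{E.3}, formula \eqref{eq.E2} defines a map
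$\bI:\SCH(\R^m)\to C(\R^m;\R^m)$ for which the following hold.
\begin{itemize}
\item[(C1)] $|\bI(F)(x)|\le(2e+\veps)\tn{F}_{|x|}$ for all $F$ and $x$.
\item[(C2)] $\bI$ is continuous and homogeneous.
\item[(C3)] $\dv\bI(F)=F$ for all $F$.
\item[(C4)] $\bI(F)(x)$ depends only on the restriction of $F$ to $X_{e|x|}$.
\item[(C5)] No right inverse of $\dv$ satisfies \textup{(C1)} with a constant
less than $2$ in place of $2e+\veps$.
\end{itemize}
\end{Theorem}

\begin{Empty}[The algorithm on the unit ball]\label{E.3}
Fix $0<\delta<1$ and put $\Lambda=(1+\delta)/(1-\delta)$. \emph{We construct a
continuous homogeneous right inverse $J:\bG_B\to C(B;\R^m)$ of $\dv$ such that
$\|J(F)\|_\infty\le\Lambda\tn{F}_1$.}

\step{i} For $1<p<\infty$, let $M_p(F)$ be the field of least $L^p(B)$ norm
whose distributional divergence in the interior of $B$ is $F$. Equivalently,
$M_p(F)=|\nabla h|^{p'-2}\nabla h$, where $h\in W_0^{1,p'}$ solves
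$\dv(|\nabla h|^{p'-2}\nabla h)=F$. If $v$ is a continuous solution, then
$M_p(F)$ is $v$ minus its nearest divergence-free field in $L^p$. The
nearest-point map onto a closed subspace of a uniformly convex space is
continuous, and $\dv$ is open. Hence $M_p$ is continuous. It is homogeneous,
and $\|M_p(F)\|_p\le|B|^{1/p}\tn{F}_1$.

\step{ii} Fix a smooth probability density $\phi$ with compact support in the
interior of $B$. For $0<t<1$ and $x\in B$ put
\[
S_tw(x)=\int w((1-t)x+ty)\,\phi(y)\,dy.
\]
By Jensen's inequality,
$\|S_tw\|_\infty\le(\|\phi\|_\infty t^{-m})^{1/p}\|w\|_p$. The field $S_tw$ is
smooth in a neighbourhood of $B$, and it is divergence-free there if $w$ is
divergence-free in the interior of $B$. For $n\ge1$ choose $p_n>1$ with
$(|B|\,\|\phi\|_\infty2^{nm})^{1/p_n}\le1+\delta$, and let
$A_n=S_{2^{-n}}\circ M_{p_n}$. Then $A_n$ is continuous and homogeneous, and
$\|A_n(F)\|_\infty\le(1+\delta)\tn{F}_1$. If $v$ is a continuous solution then
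$S_tv\to v$ uniformly as $t\to0$, so that
\[
\dv A_n(F)=\dv S_{2^{-n}}v\longrightarrow F\quad\text{in }\bG_B.
\]

\step{iii} For $F\ne0$ let $e_n(F)=\tn{F-\dv A_n(F)}_1/\tn{F}_1$, and put
\[
g_n=\min\{1,(2-2e_n/\delta)_+\},\qquad
T(F)=\sum_ng_n(F)\prod_{j<n}(1-g_j(F))\,A_n(F).
\]
Put $T(0)=0$. Near each $F\ne0$, some $g_n$ is identically $1$. The sum is
thus locally a finite convex combination, and it involves only indices with
$e_n<\delta$. Therefore $T$ is continuous and homogeneous,
$\|T(F)\|_\infty\le(1+\delta)\tn{F}_1$, and $R(F)=F-\dv T(F)$ satisfies
$\tn{R(F)}_1\le\delta\tn{F}_1$. The series $J=\sum_{j\ge0}T\circ R^j$
converges uniformly on bounded sets and has the required properties.
\end{Empty}

\begin{Empty}[The formula]\label{E.4}
For $F\in\SCH(\R^m)$ and $r>0$ define $F^r\in\bG_B$ by
$\la u,F^r\ra=r^{1-m}\la u(\cdot/r),F\ra$. Then $\tn{F^r}_1=\tn{F}_r$, and
$F^r=\dv(v(r\,\cdot))$ whenever $F=\dv v$. It follows that $F^r$ and
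$\tn{F}_r$ are jointly continuous in $(F,r)$. Since $F=\dv(v-v(0))$, we also
have $\tn{F}_r\to0$ as $r\to0$.

Let $F\ne0$. The function $r\mapsto r\tn{F}_r$ is continuous, is strictly
increasing where it is positive, and takes every positive value. So the
equation
\begin{equation}\label{eq.E1}
r(s)\,\tn{F}_{r(s)}=e^s
\end{equation}
defines a radius $r(s)>0$ for each $s\in\R$. This radius is strictly
increasing in $s$, tends to $\infty$ with $s$, and is jointly continuous in
$(s,F)$. On the ball $B_{r(s+1)}$ we consider the field
\[
w_s(x)=J\big(F^{r(s+1)}\big)\big(x/r(s+1)\big).
\]
Its divergence agrees with $F$ on $X_{r(s+1)}$, and
$|w_s|\le\Lambda\tn{F}_{r(s+1)}$.

For a field $w$ that is continuous on $B_\rho$, and with $\hat x=x/|x|$, put
\[
P_\rho w(x)=\begin{cases}w(x)&\text{if }|x|\le\rho,\\
(\rho/|x|)^{m-1}\,\big(w(\rho\hat x)\cdot\hat x\big)\,\hat x
&\text{if }|x|>\rho.\end{cases}
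\]
Thus $P_\rho$ carries the outgoing flux radially to infinity. We set
$\bI(0)=0$ and
\begin{equation}\label{eq.E2}
\bI(F)(x)=\int_{-\infty}^{\infty}
\big(P_{r(s+1)}w_s(x)-P_{r(s)}w_s(x)\big)\,ds.
\end{equation}
\end{Empty}

\begin{proof}[Proof of \textup{(C1)}]
The integrand vanishes when $|x|\le r(s)$, that is, when
$e^s\ge|x|\,\tn{F}_{|x|}$. For $x\ne0$ and $\rho\le r(s+1)$, we infer from
$m\ge2$ and \eqref{eq.E1} that
\begin{equation}\label{eq.E3}
|P_\rho w_s(x)|\le\Lambda\tn{F}_{r(s+1)}\min\{1,\rho/|x|\}
\le\Lambda e^{s+1}/|x|.
\end{equation}
The integral therefore converges absolutely and is at most
$2e\Lambda\tn{F}_{|x|}$ in norm. Choose $\delta$ so that
$2e\Lambda\le2e+\veps$.
\end{proof}

\begin{proof}[Proof of \textup{(C2)}]
We show that $(F,x)\mapsto\bI(F)(x)$ is jointly continuous. This implies that
$\bI$ takes values in $C(\R^m;\R^m)$ and is continuous. At points where $F=0$
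or $x=0$, continuity follows from (C1). At any other point, the integrand is
continuous in $(F,x)$ unless $|x|\in\{r(s),r(s+1)\}$, which excludes at most
two values of $s$. Near such a point the integrand vanishes for all large $s$
and is bounded by a multiple of $e^s$, by \eqref{eq.E3}. Dominated convergence
applies.

Replacing $F$ with $tF$, $t\ne0$, replaces $r(s)$ with $r(s-\log|t|)$ and
$w_s$ with $tw_{s-\log|t|}$. This gives homogeneity.
\end{proof}

\begin{proof}[Proof of \textup{(C3)}]
Let $\psi$ be a test function. Integrating along rays outside $B_\rho$, we
find
\[
-\int P_\rho w\cdot\nabla\psi=-\int_{B_\rho}w\cdot\nabla\psi
+\int_{\partial B_\rho}\psi\,w\cdot\hat x=\la\psi1_{B_\rho},\dv w\ra.
\]
Put $g(s)=\la\psi1_{B_{r(s)}},F\ra$. The proof of (C1) justifies the use of
Fubini's theorem, which gives
\[
\la\psi,\dv\bI(F)\ra=\int_{-\infty}^\infty(g(s+1)-g(s))\,ds.
\]
For large $s$ we have $g(s)=\la\psi,F\ra$. For $s\le0$ we have
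$|g(s)|\le Cr(s)^{m-1}\tn{F}_{r(s)}\le C'e^s$, with constants independent of
$s$. Hence the integral equals $\la\psi,F\ra$.
\end{proof}

\begin{proof}[Proof of \textup{(C4)}]
By \eqref{eq.E1}, $r(s+1)\le e\,r(s)$. Only those $s$ with $r(s)<|x|$
contribute to \eqref{eq.E2}. The set of these $s$, and for each of them the
quantities $r(s)$, $r(s+1)$ and $w_s$, are determined by the restriction of
$F$ to $X_{e|x|}$.
\end{proof}

\begin{proof}[Proof of \textup{(C5)}]
Let $0<t<1$ and $F=\dv(g(|x|)e_1)$, where $g$ is continuous, $|g|\le1$, $g=-1$
on $[0,1]$, and $g=1$ on $[1+t,\infty)$. Then $\tn{F}_1=0$ and
$\tn{F}_2\le1$. A solution $v$ satisfying (C1) with constant $K$ vanishes on
$B_1$ and has $|v|\le K$ on $B_2$. Let $\Sigma$ be a spherical cap centred at
$e_1$. The fields $v$ and $g(|x|)e_1$ have the same flux out of
$\{1\le|x|\le1+t,\ \hat x\in\Sigma\}$, whence
\[
2\int_\Sigma\hat x\cdot e_1\le K\mathscr H^{m-1}(\Sigma)+O(t).
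\]
Letting $t\to0$ and then shrinking $\Sigma$ gives $K\ge2$.
\end{proof}

\section{Failure of local uniform continuity}\label{sec.U}

In this section $m\ge3$. The letters $c$ and $C$ denote positive constants
that depend only on $m$.

\begin{Theorem}\label{U.1}
Assume that:
\begin{itemize}
\item[(H1)] $R\ge1$, $\eta>0$, $F_0\in\SCH(\R^m)$, and
$U=\{F:\tn{F-F_0}_R\le\eta\}$;
\item[(H2)] $\bI:U\to C(B;\R^m)$ is any map such that $\dv\bI(F)=F$ in the
interior of $B$.
\end{itemize}
For $0<\delta\le1/2$ let
\[
\omega(\delta)=\sup\{\|\bI(F)-\bI(F')\|_\infty:F,F'\in U,\
\tn{F-F'}_R\le\delta\eta\}.
\]
The following hold.
\begin{itemize}
\item[(C1)] If $m\ge4$ then $\omega(\delta)\ge c\eta$.
\item[(C2)] If $m=3$ then $\omega(\delta)\ge c\eta\,(\log(1/\delta))^{-1/2}$.
\end{itemize}
\end{Theorem}

\begin{Remark}
Every non-empty open subset of $\SCH(\R^m)$ contains such sets $U$, with
$\eta$ fixed and $R$ as large as we please. Since $c$ does not depend on $R$,
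no right inverse of $\dv$ is uniformly continuous on a non-empty open set when
$m\ge4$. Taking $R=1$ gives the same conclusion for the Banach spaces
$C(B;\R^m)$ and $\bG_B$.
\end{Remark}

For a compact convex set $K\subset\R^m$, a unit vector $\theta$ and $a\ge0$,
put
\[
T_{\theta,a}K=\{(y+y')/2:y,y'\in K\text{ and }(y-y')\cdot\theta=2a\}.
\]
This is a compact convex subset of $K$, possibly empty, and $T_{\theta,0}K=K$.
Let $L(a)=1$ if $m\ge4$ and $L(a)=\log(e/a)$ if $m=3$. We write $d\theta$ for
the uniform probability on the unit sphere.

\begin{Lemma}\label{U.2}
If $K\subset B$ is compact and convex and $0<a\le1$, then the loss of volume
$\ell(\theta)=|K|-|T_{\theta,a}K|$ satisfies
\[
\ell(\theta)\le Ca\qquad\text{and}\qquad\int\ell(\theta)\,d\theta\le Ca^2L(a).
\]
\end{Lemma}

\begin{proof}
We may assume that $|K|>0$. Let $h$ be the support function of $K$.

\step{i} Let $A(s)$ be the area of $K\cap\{x\cdot\theta=s\}$, and let
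$d(s)=\min\{h(\theta)-s,h(-\theta)+s\}$. The slice of $T_{\theta,a}K$ at
height $s$ is the Minkowski average of the slices of $K$ at heights $s\pm a$.
By \ref{X.4} its area is at least $\sqrt{A(s+a)A(s-a)}$. Thus
\[
\ell(\theta)\le\frac12\int\big(\sqrt{A(s+2a)}-\sqrt{A(s)}\big)^2\,ds.
\]
The function $g=A^{1/(m-1)}$ is concave and non-negative on $\{d\ge0\}$. If
$d(s)\ge2a$, it follows that $|g(s+2a)-g(s)|\le2a\,g(s)/d(s)$, so the
integrand is at most $CA(s)a^2/d(s)^2$. If $d(s)<2a$, the integrand is at most
$A(s)+A(s+2a)$, and $d(s+2a)<4a$. Therefore
\begin{equation}\label{eq.U1}
\ell(\theta)\le C\int_K\min\{1,a^2/d(x\cdot\theta)^2\}\,dx.
\end{equation}
Since $A\le C$, the first estimate follows.

\step{ii} For $t>0$, let $V_t$ be the set of pairs $(x,y)$ with $x\in K$,
$1\le|y|\le2$ and $h(y)-x\cdot y\le t$. We claim that $|V_t|\le Ct^{(m+1)/2}$.
We change variables to $(x,z)$, where $z=x+y\in B_3$. Let $\pi$ be the point
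of $K$ nearest to $z$. From $(z-\pi)\cdot(x-\pi)\le0$ we obtain
\[
|x-\pi|^2\le y\cdot(\pi-x)\le h(y)-x\cdot y\le t.
\]
Moreover $x$ lies within distance $t$ of a supporting hyperplane of $K$. For
fixed $z$, the point $x$ thus belongs to the convex set
$K\cap B(\pi,\sqrt t)$ and lies within distance $t$ of its boundary. By
\ref{X.4} these points fill a volume of at most $Ct\cdot t^{(m-1)/2}$. This
proves the claim.

\step{iii} By (ii) and polar coordinates in $y$, the pairs $(x,\theta)$ with
$x\in K$ and $d(x\cdot\theta)\le t$ have measure at most
$C\min\{1,t^{(m+1)/2}\}$. With \eqref{eq.U1} this gives
\[
\int\ell(\theta)\,d\theta\le C\int_0^1\min\{1,(a^2/s)^{(m+1)/4}\}\,ds
\le Ca^2L(a).\qedhere
\]
\end{proof}

\begin{Proposition}\label{U.3}
There is $c_0=c_0(m)>0$ with the following property. Let $n\ge1$ and $R\ge1$.
Put $\gamma=c_0$ if $m\ge4$ and $\gamma=c_0(\log(n+1))^{-1/2}$ if $m=3$. Then
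there are strong charges $H_1,\dots,H_n$ and test functions
$\psi_1,\dots,\psi_n$, supported in the interior of $B$, such that:
\begin{itemize}
\item[(C1)] $\tn{\sum_bt_bH_b}_R\le3\gamma^{-1}(\sum_bt_b^2)^{1/2}$ for all
$t\in\{-1,0,1\}^n$;
\item[(C2)] $\la\psi_b,H_b\ra\ge c$ and $\int|\nabla\psi_b|^2\le C$ for all
$b$.
\end{itemize}
\end{Proposition}

\begin{proof}
Split the indices $j=1,\dots,n^3$ into $n$ blocks of size $n^2$, and let
$b(j)$ be the block containing $j$. We shall take $H_b=\dv h_b$, where
\[
h_b(x)=\frac1n\sum_{b(j)=b}\theta_j\cos(\lambda_j\theta_j\cdot x)
\]
for suitable unit vectors $\theta_j$ and frequencies
$\lambda_1<\lambda_2<\cdots$.

\step{i} \emph{Choice of the directions.} For a non-empty set
$S\subset\{1,\dots,n\}$, put $a_j^S=\gamma n^{-1}(\#S)^{-1/2}$ if $b(j)\in S$
and $a_j^S=0$ otherwise. Define by backward recursion
\[
K^S_{n^3}=B,\qquad K^S_{j-1}=T_{\theta_j,a_j^S}K^S_j.
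\]
We claim that the $\theta_j$ can be chosen so that $K_0^S\ne\emptyset$ for
every $S$.

Choose them independently and uniformly at random. Fix $S$ and put
$\ell_j=|K_j^S|-|K_{j-1}^S|$. These variables are measurable, because each
volume is an upper semicontinuous function of the directions. Let $C_1$ be the
constant of Lemma \ref{U.2} and let $\mu=n/(C_1\gamma)$. Then
$0\le\mu\ell_j\le1$. The set $K_j^S$ depends only on
$\theta_{j+1},\theta_{j+2},\dots$, and $e^y\le1+2y$ on $[0,1]$. Successive
conditioning therefore gives
\[
\mathbb E\exp\Big(\mu\sum_j\ell_j\Big)
\le\exp\Big(2\mu C_1\sum_{b(j)\in S}(a_j^S)^2L(a_j^S)\Big)
\le\exp\big(2\mu C_1\gamma^2L(\gamma n^{-3/2})\big).
\]
As $c_0\to0$, both $\gamma$ and $\gamma^2L(\gamma n^{-3/2})$ tend to $0$
uniformly in $n$. For small $c_0$ the right side is thus at most
$\exp(\mu|B|/4)$, and Markov's inequality yields
\[
\mathbb P\Big(\sum_j\ell_j\ge|B|/2\Big)\le\exp(-\mu|B|/4)\le2^{-n}.
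\]
There are $2^n-1$ sets $S$. Hence, with positive probability,
$|K_0^S|>|B|/2$ for all of them. We fix such directions.

\step{ii} \emph{Choice of the frequencies.} Let $t\in\{-1,0,1\}^n$ have
non-empty support $S$. We drop the superscript $S$ and put $\alpha=n^{-3}$ and
\[
w_j=\sum_{i\le j}t_{b(i)}a_i\,\theta_i\cos(\lambda_i\theta_i\cdot x).
\]
We show by induction that, if each $\lambda_j$ is large enough in terms of the
preceding ones, there are smooth fields $v_j$ such that
\begin{equation}\label{eq.U2}
\dist(v_j(x),K_j)\le j\alpha\ \text{ for }x\in B_R,\qquad
\tn{\dv(v_j-w_j)}_R\le j\alpha.
\end{equation}
There are finitely many $t$, so one choice of $\lambda_j$ serves for all of
them. Let $v_0$ be a constant belonging to $K_0$. If $a_j=0$, let
$v_j=v_{j-1}$.

Suppose that $a_j>0$, and write $a,\theta,\lambda$ for
$a_j,\theta_j,\lambda_j$. By the definition of $K_{j-1}$, for each
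$y\in K_{j-1}$ there is $\xi$ with $\xi\cdot\theta=1$ and $y\pm a\xi\in K_j$.
Hence each point of $B_R$ has a neighbourhood on which $v_{j-1}\pm a\xi$ stays
within $j\alpha$ of $K_j$, for some constant $\xi$ with $\xi\cdot\theta=1$.
The closed $j\alpha$-neighbourhood of $K_j$ is convex. A partition of unity
therefore gives a smooth field $\zeta$, everywhere orthogonal to $\theta$,
such that $v_{j-1}\pm a(\theta+\zeta)$ lies in that neighbourhood at all
points of $B_R$. Put
\[
v_j=v_{j-1}+t_{b(j)}\,a\cos(\lambda\theta\cdot x)\,(\theta+\zeta).
\]
The first part of \eqref{eq.U2} follows by convexity. For the second part,
since $\zeta\perp\theta$,
\[
\dv\big(\cos(\lambda\theta\cdot x)\zeta\big)
=\frac1\lambda\dv\big(\sin(\lambda\theta\cdot x)(\dv\zeta)\,\theta\big)
-\frac1\lambda\sin(\lambda\theta\cdot x)\,\theta\cdot\nabla\dv\zeta.
\]
By Poincar\'e's inequality, a continuous function $f$, viewed as a charge,
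satisfies $\tn{f}_R\le CR\sup_{B_R}|f|$. The charge displayed above thus has
seminorm $O(1/\lambda)$, which is at most $\alpha$ for large $\lambda$. This
completes the induction.

For $j=n^3$, \eqref{eq.U2} gives $|v_j|\le2$ on $B_R$, and so
$\tn{\dv w_j}_R\le3$. Since $w_{n^3}=\gamma(\#S)^{-1/2}\sum_bt_bh_b$, this is
(C1).

\step{iii} \emph{The test functions.} Fix a test function $0\le\chi\le1$
supported in the interior of $B$, with $\kappa=\int\chi>0$. Put
\[
\psi_b=-\frac{\chi}{n}\sum_{b(j)=b}\lambda_j^{-1}\sin(\lambda_j\theta_j\cdot x).
\]
Then $\nabla\psi_b=-\chi h_b+O(n/\lambda_1)$ uniformly, and $|h_b|\le n$. If
the $\lambda_j$ are successively large enough, the Riemann--Lebesgue lemma
makes $\int\chi|h_b|^2$ as close to $\kappa/2$ as we wish. These requirements
are compatible with those in (ii). We may thus arrange that
$\la\psi_b,H_b\ra=-\int h_b\cdot\nabla\psi_b\ge\kappa/4$ and
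$\int|\nabla\psi_b|^2\le\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{U.1}]
We may assume that $\tau=\omega(\delta)$ is finite. Put
$k=\lceil4/\delta^2\rceil$ and $n=k^2$, and apply Proposition \ref{U.3}. For
$\sigma\in\{-1,1\}^n$ let
\[
F_\sigma=F_0+\frac{\eta\gamma}{3\sqrt n}\sum_b\sigma_bH_b\in U,\qquad
\psi_\sigma=\frac1{\sqrt n}\sum_b\sigma_b\psi_b,\qquad v_\sigma=\bI(F_\sigma).
\]
Expectations below refer to the uniform probability on $\{-1,1\}^n$, and $d$
is the Hamming distance.

\step{i} If $d(\sigma,\sigma')\le k$ then
$\tn{F_\sigma-F_{\sigma'}}_R\le2\eta\sqrt{k/n}\le\delta\eta$, by
\ref{U.3}(C1). Changing at most $k$ signs at a time, we obtain for all
$\sigma$ and $\sigma'$
\[
\|v_\sigma-v_{\sigma'}\|_\infty\le\tau+\tau\,d(\sigma,\sigma')/k.
\]
Fix $x\in B$ and let $f(\sigma)$ be one coordinate of $v_\sigma(x)$. The
function $g(\sigma)=\min_{\sigma'}(f(\sigma')+\tau\,d(\sigma,\sigma')/k)$ is
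$(\tau/k)$-Lipschitz and satisfies $f-\tau\le g\le f$. By \ref{X.5}, its
variance is at most $n\tau^2/(4k^2)=\tau^2/4$. The standard deviation of $f$
is therefore at most $2\tau$. With $\bar v=\mathbb Ev_\sigma$, we conclude
that $\mathbb E|v_\sigma(x)-\bar v(x)|^2\le4m\tau^2$ for every $x\in B$.

\step{ii} We have $\mathbb E\psi_\sigma=0$. By \ref{U.3}(C2), also
$\mathbb E\int|\nabla\psi_\sigma|^2\le C$. Using \ref{U.3}(C2) again, then
(H2), (i) and the Cauchy--Schwarz inequality, we find
\[
c\eta\gamma\le\frac{\eta\gamma}{3n}\sum_b\la\psi_b,H_b\ra
=\mathbb E\la\psi_\sigma,F_\sigma\ra
=-\mathbb E\int_B(v_\sigma-\bar v)\cdot\nabla\psi_\sigma\le C\tau.
\]
Since $\log(n+1)\le C\log(1/\delta)$, both conclusions follow from the value
of $\gamma$.
\end{proof}

\appendix
\section{Classical results}\label{app}

\begin{Empty}[Hahn--Banach]\label{X.1}
Let $p$ be a seminorm on a vector space and $A$ a non-empty convex set with
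$\inf_Ap\ge d>0$. Then there is a linear form $\alpha$ such that
$|\alpha|\le p$ and $\alpha\ge d$ on $A$.
\end{Empty}

\begin{Empty}[Michael {\cite{Mi}}]\label{X.2}
Let $\Gamma$ assign to each point $F$ of a metric space a non-empty convex
subset of a Fr\'echet space. Assume that
$\{F:\Gamma(F)\cap O\ne\emptyset\}$ is open for every open set $O$. Then there
is a continuous map $\gamma$ with $\gamma(F)\in\overline{\Gamma(F)}$ for all
$F$.
\end{Empty}

\begin{Empty}[Bartle--Graves {\cite{BG,Mi}}]\label{X.3}
A bounded linear surjection between Banach spaces has a continuous homogeneous
right inverse.
\end{Empty}

\begin{Empty}[Convex bodies {\cite{Sc}}]\label{X.4}
For non-empty compact convex sets in $\R^d$, the Brunn--Minkowski inequality
reads $|K+K'|^{1/d}\ge|K|^{1/d}+|K'|^{1/d}$. In particular
$|(K+K')/2|\ge(|K|\,|K'|)^{1/2}$. Surface area is monotone under inclusion of
convex bodies. By the coarea formula, the points of a convex body
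$K\subset\R^m$ within distance $t$ of $\partial K$ therefore have volume at
most $t\,\mathscr H^{m-1}(\partial K)$.
\end{Empty}

\begin{Empty}[Poincar\'e inequality on the cube {\cite[Ch.~2]{OD}}]\label{X.5}
For $g:\{-1,1\}^n\to\R$ we have
$\operatorname{Var}g\le\frac14\sum_b\mathbb E(g(\sigma)-g(\sigma^b))^2$, where
$\sigma^b$ is $\sigma$ with its $b$-th sign reversed.
\end{Empty}

\end{document}
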